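\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\title{Linear Waves Coupled To Korteweg-de Vries Fields: Exact Solution On
Bounded Backgrounds And The Complete List Of Stable Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pfend}{$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\begin{document}
\maketitle

\begin{abstract}
Miller and Clarke studied a linear dispersive equation coupled, with
strength $\kappa$, to a solution of the Korteweg-de Vries (KdV) equation.
They solved it exactly when $\kappa=1/2$ and the KdV field is a pure
multisoliton. We remove the restriction to solitons. For every smooth KdV
field that is bounded along with two derivatives, we prove a completeness
relation and write the fundamental solution as one absolutely convergent
contour integral of Weyl solutions. No decay, periodicity, or spectral
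hypothesis is needed, and the same formula solves the linearized KdV
equation ($\kappa=1$). We then decide, for every real $\kappa$, whether a
soliton amplifies linear waves exponentially. Numerical work had indicated
that it does for all $\kappa>1/2$ other than $\kappa=1$. We prove that this
statement has exactly one exception, $\kappa=5/2$. At that coupling there
is no unstable spectrum, and the soliton traps an explicit time-periodic
wave.
\end{abstract}

\section{Introduction}
The subject of this paper is the pair of equations
\begin{eqnarray}
\partial_tA+\partial_x\left[\frac12A^2+\partial_x^2A\right]&=&0\,,
\label{eq:kdv}\\
\partial_tB+\partial_x\left[\kappa AB+\partial_x^2B\right]&=&0\,,
\label{eq:linear}
\end{eqnarray}
in which a solution $A(x,t)$ of the KdV equation acts on a linear wave
$B(x,t)$ through a real coupling constant $\kappa$. Miller and Clarke
\cite{MC01} found that for $\kappa=1/2$ the Lax eigenfunctions of KdV
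generate exact solutions of (\ref{eq:linear}). Their main theorem says that
these solutions are complete when $A$ is an $N$-soliton solution, and it
yields a formula for the initial value problem. The proof depends on the
eigenfunctions being exponentials times rational functions of the spectral
parameter.

For $\kappa=1$, equation (\ref{eq:linear}) is the linearization of
(\ref{eq:kdv}). Sachs \cite{S83} solved it for decaying $A$ by means of
squared Jost functions, and H\u{a}r\u{a}gu\c{s}-Courcelle and Sattinger
\cite{HS98} developed the multisoliton case further. Both couplings are
related to the classical expansions in products of solutions of two
Sturm-Liouville problems \cite{KK80,K80,IKK94}. As far as we know, those
expansions have been established on finite intervals and for periodic or
decaying potentials, where discrete spectral data or scattering data are
available. Our first goal is to dispense with such data. We solve
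(\ref{eq:linear}) for $\kappa=1/2$ and $\kappa=1$ assuming only that $A$ is
smooth and that $A$, $\partial_xA$, and $\partial_x^2A$ are bounded. Within
this class the field may contain radiation, or be step-like, almost
periodic, or without any asymptotic structure.

Our second goal concerns arbitrary $\kappa$, with $A$ a single soliton. On
numerical evidence, it is stated in \cite{MC01} that there are
exponentially growing modes for $1/2<\kappa<1$ and for every $\kappa>1$.
The general tools for such a question are the Evans function \cite{PW92}
and the Hamiltonian index theorems \cite{CP10,KS14,P14,LZ22}. An index
theorem counts unstable eigenvalues together with imaginary eigenvalues of
nonpositive energy. It proves instability when the count is odd. When the
count is even and positive, one must know whether there are eigenvalues
embedded in the continuous spectrum. We control these eigenvalues for all
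$\kappa$ and prove that the stable couplings are exactly
\begin{equation}
\kappa\le\frac12\,,\qquad\kappa=1\,,\qquad\kappa=\frac52\,.
\label{eq:list}
\end{equation}
The statement in \cite{MC01} is therefore false at $\kappa=5/2$ and true at
every other coupling.

In \S~\ref{sec:formulas} we build exact solutions of (\ref{eq:linear}) from
Weyl solutions. We prove that they are complete in \S~\ref{sec:complete}
(Theorem~\ref{thm:complete}), and in \S~\ref{sec:ivp} we obtain the
fundamental solution (Theorem~\ref{thm:ivp}). The list (\ref{eq:list}) is
established in \S~\ref{sec:kappa} (Theorem~\ref{thm:kappa}), which can be
read independently. The Appendix contains the explicit computations needed
at $\kappa=1$ and $\kappa=5/2$.

\section{Exact Solution Formulas on a Bounded Background}
\label{sec:formulas}
Call a real $C^\infty$ solution of (\ref{eq:kdv}) on $\R\times[0,T]$
{\em admissible} if it and its first two $x$-derivatives are bounded. To
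treat both solvable couplings at once, we take two admissible solutions
$A_1$ and $A_2$ and consider
\begin{equation}
\partial_tB+\partial_x\left[aB+\partial_x^2B\right]=0\,,\qquad
a:=\frac12(A_1+A_2)\,.
\label{eq:two}
\end{equation}
The choice $(A_1,A_2)=(A,0)$ gives $\kappa=1/2$, and $(A,A)$ gives
$\kappa=1$.

In the normalization of \cite{MC01}, the Lax pair whose compatibility
condition is (\ref{eq:kdv}) reads
\begin{equation}
\partial_x^2f=-\left(\frac{\lambda^2}{4}+\frac A6\right)f\,,\qquad
\partial_tf=\frac16\partial_xA\cdot f+
\left(\lambda^2-\frac A3\right)\partial_xf\,.
\label{eq:lax}
\end{equation}
Let $f_j$ solve (\ref{eq:lax}) with $A=A_j$. With primes for
$x$-derivatives,
\begin{align*}
(f_1f_2)'''&=-\tfrac16(A_1'+A_2')f_1f_2
-\left(\lambda^2+\tfrac16A_1+\tfrac12A_2\right)f_1'f_2
-\left(\lambda^2+\tfrac12A_1+\tfrac16A_2\right)f_1f_2'\,,\\
\partial_t(f_1f_2)&=\tfrac16(A_1'+A_2')f_1f_2
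+\left(\lambda^2-\tfrac13A_1\right)f_1'f_2
+\left(\lambda^2-\tfrac13A_2\right)f_1f_2'\,.
\end{align*}
The sum is $-a(f_1f_2)'$, so $\partial_x(f_1f_2)$ solves (\ref{eq:two}).
This familiar calculation contains the particular solutions of both
\cite{MC01} and \cite{S83}.

Jost functions need not exist in our setting, so we use Weyl solutions.
Fix $h>0$ with $h^2\ge\sup|A_j|$ for $j=1,2$. The letter $K$ will denote
various constants independent of $\lambda$. The following lemma is of a
standard kind (compare \cite{LY19} for the evolution of Weyl solutions and
\cite{CKV22} for Green's functions of bounded potentials). We include a
proof because we need estimates that are uniform on a half-plane.

\begin{lemma}
Let $A$ be $A_1$ or $A_2$. For $\Im(\lambda)\ge h$, the Riccati equation
$M'+M^2=-\lambda^2/4-A/6$ has solutions
$M^\pm(x,t,\lambda)=\pm i\lambda/2+r^\pm(x,t,\lambda)$, continuous in
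$\lambda$ and analytic for $\Im(\lambda)>h$, such that uniformly in $x$ and
$t$,
\begin{equation}
|r^\pm|\le\frac h4\,,\qquad|\partial_xr^\pm|\le K\,,\qquad
|r^\pm|\le\frac{K}{|\lambda|}\,.
\label{eq:rbounds}
\end{equation}
Moreover, both equations of (\ref{eq:lax}) are satisfied by
\begin{equation}
f^+(x,t,\lambda):=\exp\left(\int_0^xM^+(z,0,\lambda)\,dz+
\int_0^t\left[\frac16\partial_xA+\left(\lambda^2-\frac A3\right)M^+\right]
(x,s,\lambda)\,ds\right).
\label{eq:fplus}
\end{equation}
\label{lem:weyl}
\end{lemma}

\noindent{\bf Proof:} A bounded function $r=r^+$ solves
$r'+i\lambda r+r^2=-A/6$ if
\[
r(x)=\int_x^\infty e^{i\lambda(z-x)}\left[\frac16A(z,t)+r(z)^2\right]dz\,.
\]
On the ball $\sup|r|\le h/4$, the right-hand side is bounded by
$h/6+h/16<h/4$ and has Lipschitz constant $1/2$. The iterates therefore
converge uniformly to a fixed point with the stated dependence on
$\lambda$. Comparing the equation with its translates gives
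$|r'|\le\sup|\partial_xA|/(3h)$. The differential equation then shows that
$\lambda r$ is bounded. The function $r^-$ is obtained by reflecting $x$.

Let $f$ be the simultaneous solution of (\ref{eq:lax}) equal to
$\exp\int_0^xM^+\,dz$ at $t=0$. For fixed $\lambda$, the vector
$(f,\partial_xf)$ obeys a linear system in $t$ whose coefficients are
bounded uniformly in $x$. Hence it never vanishes, and it tends to zero as
$x\to+\infty$ at every time. At time $t$, the functions
$\exp\int_0^xM^\pm\,dz$ are a basis of solutions of the first equation in
(\ref{eq:lax}). Since $\Re(M^+)\le-h/4$ and $\Re(M^-)\ge h/4$, the function
$f$ is a nonzero multiple of the first of them. Thus $\partial_xf=M^+f$,
and integrating the second equation in (\ref{eq:lax}) gives
(\ref{eq:fplus}). \pfend

\medskip
We attach a subscript $j$ to the quantities built from $A_j$. The solution
that decays to the left is needed only at $t=0$, where we set
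\[
f_j^-(x,\lambda):=\exp\int_0^xM_j^-(z,0,\lambda)\,dz\,,\qquad
W_j(\lambda):=f_j^+\partial_xf_j^--f_j^-\partial_xf_j^+
=(M_j^--M_j^+)(0,0,\lambda)\,.
\]
By (\ref{eq:rbounds}), $|W_j|\ge|\lambda|/2$. The exact solutions of
(\ref{eq:two}) that we will superpose are
\begin{equation}
H(x,t,\lambda):=\partial_x\left[f_1^+(x,t,\lambda)f_2^+(x,t,\lambda)\right].
\label{eq:mode}
\end{equation}
For $\kappa=1/2$ we have simply $f_2^+=e^{i(\lambda x+\lambda^3t)/2}$,
$f_2^-=e^{-i\lambda x/2}$, and $W_2=-i\lambda$.

\section{The Completeness Relation}
\label{sec:complete}
As in \cite{S83,HS98,MC01}, we compare a contour integral of products of
eigenfunctions with a Fourier integral. In those papers the contour is
finally brought down to the real axis. For a general bounded potential we
have no control of the Weyl solutions there, so we keep the contour on the
line $\Im(\lambda)=h$. Let $C_R$ be the segment from $-R+ih$ to $R+ih$.

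\begin{theorem}
Let $A_1$ and $A_2$ be admissible, and let $\phi\in L^1(\R)$ have compact
support. Define the amplitude
\begin{equation}
\beta(\lambda):=\frac{i\lambda}{W_1(\lambda)W_2(\lambda)}
\int_{-\infty}^\infty f_1^-(z,\lambda)f_2^-(z,\lambda)\phi(z)\,dz\,.
\label{eq:amplitude}
\end{equation}
Then, locally uniformly in $x$,
\begin{equation}
\lim_{R\to\infty}\int_{C_R}\left[\beta(\lambda)H(x,0,\lambda)-
\int_{-\infty}^\infty e^{i\lambda(x-z)}\phi(z)\,dz\right]d\lambda=0\,.
\label{eq:equi}
\end{equation}
In particular, if $\phi$ is also absolutely continuous, then for every $x$,
\begin{equation}
\phi(x)=\lim_{R\to\infty}\frac1{2\pi}\int_{C_R}
\beta(\lambda)H(x,0,\lambda)\,d\lambda\,.
\label{eq:expansion}
\end{equation}
\label{thm:complete}
\end{theorem}

\noindent{\bf Remark:} If $A_1$ is an $N$-soliton solution and $A_2=0$,
then $\beta H$ is meromorphic in $\lambda$. Lowering the contour to the
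real axis produces the bound state terms, the half-residue at the origin,
and the principal value integral of the completeness relation in
\cite{MC01}, with the parameter $w$ of that paper equal to $+\infty$.
\pfend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:complete}:} Set $t=0$, and let $x$
and $z$ range over a fixed compact interval. All estimates below are
uniform in $x$ and $z$. Define
\[
G_j(x,z):=\frac{f_j^+(x)f_j^-(z)}{W_j}
=\frac{\exp\int_z^xM_j^+}{M_j^-(z)-M_j^+(z)}\,,\qquad
Y:=i\lambda\,\partial_x(G_1G_2)\,,
\]
so that $\beta H=\int Y\phi\,dz$. By (\ref{eq:rbounds}), for
$\Im(\lambda)\ge h$ and for either ordering of $x$ and $z$,
\begin{equation}
G_j(x,z)=\frac i\lambda e^{i\lambda(x-z)/2}
\left(1+O(\lambda^{-1})\right).
\label{eq:Gasymp}
\end{equation}
We claim that for $R\ge1$,
\begin{equation}
\left|\int_{C_R}\left[Y-e^{i\lambda(x-z)}\right]d\lambda\right|\le
\frac{K}{1+R|x-z|}\,.
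\label{eq:claim}
\end{equation}

Suppose first that $z\le x$. Since $Y=i\lambda(M_1^++M_2^+)G_1G_2$, the
integrand is $e^{i\lambda(x-z)}O(\lambda^{-1})$. Replace $C_R$ by the
semicircle $\lambda=ih+Re^{i\theta}$, $0\le\theta\le\pi$. The integral is
then bounded by $K\int_0^\pi e^{-R|x-z|\sin\theta}\,d\theta$, which gives
(\ref{eq:claim}).

Now suppose that $z>x$. In this case $Y$ grows in the upper half-plane, and
we separate the growing part from the rest. Put
$\tilde G_j(x,z):=G_j(z,x)$ and $s_j:=G_j-\tilde G_j$. Then $Y=Y_1+Y_2$,
where
\[
Y_1:=i\lambda\,\partial_x\left[G_1\tilde G_2+\tilde G_1G_2-
\tilde G_1\tilde G_2\right],\qquad
Y_2:=i\lambda\,\partial_x(s_1s_2)\,.
\]
We have $\partial_xG_j=M_j^+(x)G_j$ and
$\partial_x\tilde G_j=M_j^-(x)\tilde G_j$. In the two mixed products the
exponentials in (\ref{eq:Gasymp}) cancel, and both $M_1^++M_2^-$ and
$M_1^-+M_2^+$ are $O(\lambda^{-1})$. Therefore
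\[
Y_1-e^{i\lambda(z-x)}=e^{i\lambda(z-x)}O(\lambda^{-1})+O(\lambda^{-2})\,.
\]
Using the same semicircle, the integral of this expression over $C_R$ is at
most $K/(1+R|x-z|)+K/R$.

As a function of $x$, $s_j$ solves the first equation in (\ref{eq:lax})
with $s_j=0$ and $\partial_xs_j=-1$ at $x=z$. So it extends to an even
{\em entire} function of $\lambda$, whatever the spectrum of the potential
may be. Its Volterra equation gives the usual estimates
\[
s_j=\frac2\lambda\sin\frac{\lambda(z-x)}2+O(\lambda^{-2})\,,\qquad
\partial_xs_j=-\cos\frac{\lambda(z-x)}2+O(\lambda^{-1})
\]
for $0\le\Im(\lambda)\le h$ and $|\lambda|\ge1$. Thus
$Y_2+2i\sin(\lambda(z-x))$ is entire, odd, and $O(\lambda^{-1})$ in this
strip. Its integral over $[-R,R]$ is zero. Its integral over $C_R$
therefore reduces to integrals over two vertical segments of length $h$,
and is $O(R^{-1})$. Since
$e^{i\lambda(x-z)}=e^{i\lambda(z-x)}-2i\sin(\lambda(z-x))$ and $|x-z|$ is
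bounded, (\ref{eq:claim}) follows.

Multiplying (\ref{eq:claim}) by $|\phi(z)|$ and integrating proves
(\ref{eq:equi}). Finally, (\ref{eq:expansion}) follows from (\ref{eq:equi})
and Fourier inversion for the function $e^{hx}\phi(x)$. \pfend

\section{Solution of the Initial Value Problem for $\kappa=1/2$ and
$\kappa=1$}
\label{sec:ivp}
Since $a$ and $\partial_xa$ are bounded, the energy method shows that for
each $\phi\in L^2(\R)$, equation (\ref{eq:two}) has a unique distributional
solution $B\in C([0,T];L^2)$ with $B(x,0)=\phi(x)$, and that
$\|B(\cdot,t)\|_2\le K\|\phi\|_2$. We now compute this solution. Our choice
of contour helps here as well, because $e^{i\lambda^3t}$ has Gaussian decay
along it. This is the smoothing effect of exponential weights used in
\cite{K83,PW94}.

\begin{theorem}
Let $A_1$ and $A_2$ be admissible. For $0<t\le T$ the integral
\begin{equation}
\Gamma(x,t;z):=\frac1{2\pi}\int_{-\infty+ih}^{\infty+ih}
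\frac{i\lambda\,H(x,t,\lambda)f_1^-(z,\lambda)f_2^-(z,\lambda)}
{W_1(\lambda)W_2(\lambda)}\,d\lambda
\label{eq:Gamma}
\end{equation}
converges absolutely and locally uniformly. For every $\phi\in L^2(\R)$,
the solution of (\ref{eq:two}) with initial value $\phi$ is
\begin{equation}
B(x,t)=\lim_{Z\to\infty}\int_{-Z}^Z\Gamma(x,t;z)\phi(z)\,dz\,,
\label{eq:solution}
\end{equation}
where the limit is taken in $L^2(\R)$.
\label{thm:ivp}
\end{theorem}

\noindent{\bf Remark:} The absolutely continuous $L^1$ data of \cite{MC01}
are bounded and hence lie in $L^2$. So the theorem enlarges the class of
data as well as the class of backgrounds. Negative times are reached
through the symmetry $(x,t)\mapsto(-x,-t)$. \pfend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:ivp}:} Write $\lambda=\xi+ih$. By
(\ref{eq:rbounds}), the bracket in (\ref{eq:fplus}) is
$i\lambda^3/2+O(\lambda)$ uniformly in $x$ and $s$. Also
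$\Re(i\lambda^3)=h^3-3h\xi^2$. Hence on $\R\times[0,T]$,
\begin{equation}
|H(x,t,\lambda)|\le K|\lambda|
\exp\left(-hx+\tfrac12h|x|-2h\xi^2t\right).
\label{eq:Hbound}
\end{equation}
This proves the convergence of (\ref{eq:Gamma}). By (\ref{eq:lax}), the
derivatives of $H$ in $x$ and $t$ obey the same bound locally in $x$, with
higher powers of $|\lambda|$.

Let $\phi\in C_0^\infty(\R)$. We have
$f_1^-f_2^-=e^{-i\lambda z}\exp\int_0^z(r_1^-+r_2^-)$. By
(\ref{eq:rbounds}), the last factor and its first two $z$-derivatives are
bounded on the support of $\phi$, uniformly in $\lambda$. Two integrations
by parts in (\ref{eq:amplitude}) give $\beta=O(\lambda^{-3})$ on the
contour. It follows that
\[
\tilde B(x,t):=\frac1{2\pi}\int_{-\infty+ih}^{\infty+ih}
\beta(\lambda)H(x,t,\lambda)\,d\lambda
\]
is continuous on $\R\times[0,T]$ and bounded by $Ke^{-hx+h|x|/2}$. For
$t>0$ it is a smooth solution of (\ref{eq:two}) and equals
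$\int\Gamma\phi\,dz$. By Theorem~\ref{thm:complete},
$\tilde B(x,0)=\phi(x)$.

We must identify $\tilde B$ with the $L^2$ solution $B$, although our bound
allows $\tilde B$ to grow as $x\to-\infty$. Let
$\omega(x):=(1+e^{-4hx})^{-1}$. Then $\omega'>0$ and
$\omega'+|\omega'''|\le K\omega$. The difference $v:=\tilde B-B$ belongs to
$C([0,T];L^2(\omega\,dx))$ and vanishes at $t=0$. Let $j_\epsilon$ be a
compactly supported mollifier in $x$. Then $v_\epsilon:=j_\epsilon*v$
solves (\ref{eq:two}) with the forcing term
$F_\epsilon:=\partial_x[av_\epsilon-j_\epsilon*(av)]$. Integration by parts
gives Kato's identity \cite{K83},
\[
\frac d{dt}\int\omega|v_\epsilon|^2\,dx=
-3\int\omega'|\partial_xv_\epsilon|^2\,dx
+\int(\omega'''+a\omega'-\omega\,\partial_xa)|v_\epsilon|^2\,dx
+2\Re\int\omega\,\overline{v_\epsilon}F_\epsilon\,dx\,.
\]
The coefficient $a$ is Lipschitz in $x$, and
$\omega(x+z)\le e^{4h|z|}\omega(x)$. So by Friedrichs' commutator lemma,
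$F_\epsilon\to0$ in $L^2(\omega\,dx)$ for each $t$, with a bound uniform in
$t$ and $\epsilon$. Discarding the nonpositive term, letting
$\epsilon\to0$, and applying Gronwall's inequality, we find $v=0$.

This proves (\ref{eq:solution}) for $\phi\in C_0^\infty$. For fixed $t>0$
the kernel $\Gamma$ is locally bounded and the solution map is bounded on
$L^2$. The formula therefore extends to compactly supported $\phi\in L^2$
by approximation, and then to all $\phi\in L^2$ by truncation. \pfend

\section{General Values of $\kappa$}
\label{sec:kappa}
Now let $A=12\eta^2{\rm sech}^2(\eta(x-4\eta^2t))$. We take
$\eta(x-4\eta^2t)$ and $\eta^3t$ as new variables $x$ and $t$, and write
$S:={\rm sech}(x)$, $\tau:=\tanh(x)$, and $\Lambda:=12\kappa$. Equation
(\ref{eq:linear}) becomes
\begin{equation}
\partial_tB=\D B\,,\qquad\D:=\partial_xL\,,\qquad
L:=-\partial_x^2+4-\Lambda S^2\,.
\label{eq:frame}
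\end{equation}
We regard $\D$ as an operator in $L^2(\R)$ with domain $H^3(\R)$. It is a
relatively compact perturbation of the skew-adjoint operator
$-\partial_x^3+4\partial_x$, so any spectrum off the imaginary axis
consists of eigenvalues. Reflection in $x$ shows that the eigenvalues are
symmetric under $\sigma\mapsto-\sigma$.

\begin{theorem}
If $\kappa>1/2$ and $\kappa\ne1,\,5/2$, then $\D$ has an eigenvalue with
positive real part. If $\kappa\le1/2$, $\kappa=1$, or $\kappa=5/2$, then
the spectrum of $\D$ is purely imaginary, and every $H^1$ solution of
(\ref{eq:frame}) satisfies
\begin{equation}
{\rm dist}_{H^1}(B(t),\ker L)\le K\|B(0)\|_{H^1}\,,\qquad
\|B(t)\|_{H^1}\le K(1+|t|)\|B(0)\|_{H^1}\,.
\label{eq:stable}
\end{equation}
For $\kappa=5/2$, equation (\ref{eq:frame}) has the localized time-periodic
solutions
\begin{equation}
B(x,t)=e^{-64mt/3}\,\partial_x\left[e^{mx}\,{\rm sech}^3(x)
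\left(\tanh(x)-m\right)\right],\qquad m=\pm i\sqrt{5/3}\,.
\label{eq:breather}
\end{equation}
\label{thm:kappa}
\end{theorem}

\noindent{\bf Remark:} Stability for $\kappa\le1/2$ reflects the inequality
$L\ge0$, and stability for $\kappa=1$ is classical \cite{S83,PW94}. We
include these cases because one argument covers them along with
$\kappa=5/2$. \pfend

\medskip
For $\kappa>1/2$ we write $\Lambda=n(n+1)$ with $n>2$ real. We will show
that stability requires many imaginary eigenvalues, and that there can be
enough of them only for $n=3$ and $n=5$.

\subsection{Using the energy.}
Define the Hermitian form
\[
[u,v]:=\int_{-\infty}^\infty\left(u'\overline{v'}+
(4-\Lambda S^2)u\overline v\right)dx\,.
\]
For $u,v\in H^4$ we have $[\D u,v]+[u,\D v]=0$, so the flow
(\ref{eq:frame}) preserves this form. The essential spectrum of $L$ is
$[4,\infty)$. Its eigenvalues are simple and equal to $4-(n-j)^2$ for
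integers $0\le j<n$. Let $k$ be the number of negative ones. Then
$\Pi:=H^1/\ker L$, with the form $[\cdot,\cdot]$, is a Pontryagin space
with $k$ negative squares. We use two classical facts about such spaces
\cite{P44}, \cite[Chapter IX]{B74}.
\begin{itemize}
\item[(P1)] A bounded bijection of $\Pi$ that preserves the form has a
$k$-dimensional invariant subspace on which the form is nonpositive.
\item[(P2)] Suppose the form is negative definite on a $k$-dimensional
subspace $\mathcal N$. Write $u=u_-+u_+$ with $u_-\in\mathcal N$ and $u_+$
orthogonal to $\mathcal N$ for the form. Then $[u_+,u_+]-[u_-,u_-]$ is the
square of an equivalent norm on $\Pi$.
\end{itemize}
The use of (P1) in stability theory is well established \cite{CP10,LZ22}.
We need only the following consequence.

\begin{lemma}
Let $n>2$. If $\D$ has no eigenvalue with positive real part, then its
imaginary eigenvalues, including zero, have total algebraic multiplicity at
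least $\lfloor n\rfloor-1$.
\label{lem:many}
\end{lemma}

\noindent{\bf Proof:} The resolvents $(\D\pm1)^{-1}$ exist and map $H^1$
into $H^4$. The operator $U:=(\D+1)(\D-1)^{-1}=1+2(\D-1)^{-1}$ is a bounded
bijection of $H^1$. It preserves the form and equals $-1$ on $\ker L$, so
it acts on $\Pi$. Take the subspace given by (P1), and let
$\mathcal M\subset H^1$ be its preimage. Then
$\dim\mathcal M=k+\dim\ker L=\lfloor n\rfloor-1$. The injective operator
$(\D-1)^{-1}$ maps $\mathcal M$ into itself, and hence onto itself. Thus
$\mathcal M$ is invariant under $\D$. By hypothesis and symmetry, all
eigenvalues of $\D$ on $\mathcal M$ are imaginary. \pfend

\subsection{Finding the embedded eigenfunctions.}
The equation $\D b=\sigma b$ is
\begin{equation}
b'''+\left[(\Lambda S^2-4)b\right]'+\sigma b=0\,.
\label{eq:third}
\end{equation}
We parametrize $\sigma$ by setting
\begin{equation}
\sigma(m):=8m(m^2-1)\,,\qquad\rho(m):=\sqrt{4-3m^2}\,.
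\label{eq:param}
\end{equation}
The roots of the limiting characteristic polynomial $\mu^3-4\mu+\sigma$ are
then $m\pm\rho$ and $-2m$. The odd map $m\mapsto\sigma$ is a bijection of
the imaginary axis. On that axis $\rho\ge2$, with equality only at $m=0$.

\begin{lemma}
Let $n>2$, let $m_0$ be imaginary, and put $\sigma_0=\sigma(m_0)$ and
$\rho_0=\rho(m_0)$. Suppose that $\sigma_0$ is an eigenvalue of $\D$. Then
$n-\rho_0$ is a nonnegative integer, and the eigenfunction is
$e^{m_0x}S^{\rho_0}$ times a polynomial in $\tau$ of degree $n-\rho_0$. The
algebraic multiplicity is one if $\sigma_0\ne0$, and at most two if
$\sigma_0=0$.
\label{lem:poly}
\end{lemma}

\noindent{\bf Proof:} In the variable $e^{\mp2x}$, equation
(\ref{eq:third}) has a regular singular point at $x=\pm\infty$. For $m$
near $m_0$, the roots $m-\rho$ and $m+\rho$ have the smallest and the
largest real part. So there are Frobenius solutions
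\[
b^\pm(x,m)=e^{(m\mp\rho)x}F^\pm(e^{\mp2x},m)\,,\qquad F^\pm(0,m)=1\,,
\]
with $F^\pm$ analytic near $(0,m_0)$. The third root $-2m_0$ is imaginary.
Hence at $m=m_0$ the only solutions that are square integrable at
$\pm\infty$ are the multiples of $b^\pm$. In particular, the eigenspace is
one-dimensional.

Let $b_0,\dots,b_{\ell-1}$ be a Jordan chain at $\sigma_0$, and put
$b:=\sum_j(\sigma(m)-\sigma_0)^jb_j$. Let $\epsilon:=m-m_0$, and let
$\equiv$ denote equality of the Taylor coefficients in $\epsilon$ of order
less than $\ell$. Then $(\D-\sigma(m))b\equiv0$.

There are polynomials $\gamma^\pm(\epsilon)$ with
$b\equiv\gamma^\pm b^\pm$. Indeed, suppose that
$b-\gamma^\pm b^\pm=\epsilon^ju+O(\epsilon^{j+1})$ with $j<\ell$. Then $u$
solves (\ref{eq:third}) at $\sigma_0$ and is square integrable at
$\pm\infty$. So $u$ is a multiple of $b^\pm(x,m_0)$ and can be absorbed
into $\gamma^\pm$. Induction on $j$ gives the claim.

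Define $Q(\tau,\epsilon)$, a polynomial in $\epsilon$ of degree less than
$\ell$, by $b\equiv e^{mx}S^{\rho(m)}Q$. We have
\[
e^{\mp\rho x}S^{-\rho}=(1\pm\tau)^{-\rho}\,,\qquad
e^{\mp2x}=\frac{1\mp\tau}{1\pm\tau}\,.
\]
So the coefficients of $Q$ are analytic in a neighborhood of the closed
interval $-1\le\tau\le1$. The derivative $\partial_x$ acts on $Q$ as
$\Delta:=(1-\tau^2)\partial_\tau+m-\rho\tau$, and therefore
\begin{equation}
\Delta^3Q+\Delta\left[(\Lambda(1-\tau^2)-4)Q\right]+\sigma Q\equiv0\,.
\label{eq:Q}
\end{equation}
Here $\partial_\tau^3Q$ is multiplied by $(1-\tau^2)^3$, and
$\partial_\tau^jQ$ by a polynomial in $\tau$ of degree at most $j+3$. Thus
(\ref{eq:Q}) is a linear system for the coefficients of $Q$ whose only
finite singular points are $\pm1$, with a regular singular point at
infinity. A solution that is analytic near $[-1,1]$ continues to an entire
function of polynomial growth. So $Q$ is a polynomial in $\tau$.

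Let $q(\epsilon)\tau^p$ be its leading term, with $q\not\equiv0$, and put
$s:=\rho(m)+p$. The leading term of $\Delta\tau^p$ is $-s\tau^{p+1}$. The
coefficient of $\tau^{p+3}$ in (\ref{eq:Q}) therefore gives
\[
(s+2)\left(s(s+1)-\Lambda\right)q=(s+2)(s+n+1)(s-n)\,q\equiv0\,.
\]
The first two factors on the right do not vanish at $\epsilon=0$. Hence
$(s-n)q\equiv0$, which forces $\rho_0+p=n$. The same argument with $\ell=1$
shows that $Q(\tau,0)$ also has degree $n-\rho_0$, so $q(0)\ne0$. It
follows that $\rho(m)\equiv\rho_0$, that is,
$2m_0\epsilon+\epsilon^2\equiv0$. This means that $\ell=1$ if $m_0\ne0$,
and $\ell\le2$ if $m_0=0$. \pfend

\subsection{Counting the embedded eigenvalues.}
The polynomial in Lemma~\ref{lem:poly} must satisfy one more condition,
which depends on its degree. We now show that a single sequence of
polynomials in $m$ expresses these conditions for all degrees at once.

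Let $I:=\{n,n-1,n-2,\dots\}\cap(1,\infty)$ and
$d_\nu:=\Lambda-\nu(\nu+1)$. Define $w_\nu(m)$ for $\nu\in I$ by $w_n=0$,
$w_{n-1}=2n$, and
\begin{equation}
(\nu^2-1)w_{\nu-1}=(2\nu+1)\frac{3\nu(\nu+1)-\Lambda}{d_\nu}\,m\,w_\nu+
\left((\nu+1)^2-4+3m^2\right)w_{\nu+1}
\label{eq:rec}
\end{equation}
for $2<\nu\le n-1$. For $\nu\le n-1$, $w_\nu$ is a polynomial of degree at
most $n-1-\nu$. We have $d_n=0$, $d_{n-1}=2n$, and
\[
(\nu^2-1)d_{\nu-1}-\nu(\nu+2)d_{\nu+1}=(2\nu+1)(3\nu(\nu+1)-\Lambda)\,.
\]
Comparison with (\ref{eq:rec}) shows that
\begin{equation}
w_\nu(1)=d_\nu\,.
\label{eq:atone}
\end{equation}
In particular, $w_\nu$ is not the zero polynomial when $\nu\le n-1$.

\begin{lemma}
Let $n>2$. If $m\ne0$ is imaginary and $\sigma(m)$ is an eigenvalue of
$\D$, then $w_\nu(m)=0$ for all $\nu\in I$ with $\nu\le\rho(m)-1$.
Consequently, for $\nu_0\in I$ with $\nu_0>2$, there are at most
$\lfloor(n-\nu_0)/2\rfloor$ pairs $\pm\sigma$ of nonzero imaginary
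eigenvalues with $\rho\ge\nu_0$.
\label{lem:count}
\end{lemma}

\noindent{\bf Proof:} Let $b$ be the eigenfunction and put $g:=Lb/\sigma$.
Then $g'=b$ and $Lg'=\sigma g$. For $u:=e^{-mx}g$, the last equation reads
\begin{equation}
Eu:=(\partial_x+3m)(\partial_x^2-\rho^2)u+
\Lambda S^2(\partial_x+m)u=0\,.
\label{eq:E}
\end{equation}
By Lemma~\ref{lem:poly}, $u$ is $S^\rho$ times a polynomial in $\tau$. Its
degree is $n-\rho-1$, because $\Delta$ raises degrees by exactly one. In
particular $\rho\le n-1$.

For $\nu=\rho,\rho+1,\dots$, let $\Phi_\nu$ be $S^\rho$ times the monic
Gegenbauer polynomial in $\tau$ of degree $\nu-\rho$ and parameter
$\rho+1/2$. Put $\alpha_\nu:=(\nu^2-\rho^2)/(4\nu^2-1)$, so that
$\alpha_\rho=0$. The standard identities for these polynomials take the
form
\begin{gather*}
(\partial_x^2-\rho^2)\Phi_\nu=-\nu(\nu+1)S^2\Phi_\nu\,,\\
\tau\Phi_\nu=\Phi_{\nu+1}+\alpha_\nu\Phi_{\nu-1}\,,\qquad
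\partial_x\Phi_\nu=-\nu\Phi_{\nu+1}+(\nu+1)\alpha_\nu\Phi_{\nu-1}\,.
\end{gather*}
Together with $(S^2)'=-2\tau S^2$ they give
\[
S^{-2}E\Phi_\nu=-\nu d_{\nu+1}\Phi_{\nu+1}
-m\left(3\nu(\nu+1)-\Lambda\right)\Phi_\nu
+(\nu+1)\alpha_\nu d_{\nu-1}\Phi_{\nu-1}\,.
\]
Expand $u=\sum_{\nu=\rho}^{n-1}c_\nu\Phi_\nu$, where $c_{n-1}\ne0$, and set
$c_{\rho-1}=c_n=0$. Then (\ref{eq:E}) implies
\[
(\nu-1)c_{\nu-1}=-\frac{3\nu(\nu+1)-\Lambda}{d_\nu}\,m\,c_\nu+
(\nu+2)\alpha_{\nu+1}c_{\nu+1}\,,\qquad\nu=\rho,\dots,n-1\,.
\]
Define nonzero numbers $\theta_\nu$ by $\theta_{n-1}=c_{n-1}/(2n)$ and
$\theta_\nu/\theta_{\nu-1}=-(2\nu+1)/(\nu+1)$. The quotients
$c_\nu/\theta_\nu$ satisfy (\ref{eq:rec}) with the same starting values as
$w_\nu(m)$. Hence $w_{\rho-1}(m)=c_{\rho-1}/\theta_{\rho-1}=0$.

The last coefficient in (\ref{eq:rec}) equals $(\nu+1)^2-\rho^2$, which
vanishes at $\nu=\rho-1$. So $w_{\rho-2}(m)=0$ as well, if $\rho-2\in I$,
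and then all the remaining $w_\nu(m)$ vanish. For the last assertion, each
pair with $\rho\ge\nu_0$ gives two roots $\pm m$ of $w_{\nu_0-1}$, which is
a nonzero polynomial of degree at most $n-\nu_0$. \pfend

\subsection{Completing the classification.}
\noindent{\bf Proof of Theorem~\ref{thm:kappa}:} Let $n>2$, and suppose
that $\D$ has no eigenvalue with positive real part. We show that $n=3$ or
$n=5$, that is, $\kappa=1$ or $\kappa=5/2$. By Lemma~\ref{lem:poly}, every
nonzero imaginary eigenvalue is simple and has $\rho\in I$ with $\rho>2$.

If $n$ is not an integer, then zero is not an eigenvalue, by
Lemma~\ref{lem:poly}. Take $\nu_0=n-\lfloor n\rfloor+2$ in
Lemma~\ref{lem:count}. The total multiplicity of the imaginary eigenvalues
is then at most $\lfloor n\rfloor-2$, which contradicts
Lemma~\ref{lem:many}.

If $n$ is an even integer, take $\nu_0=3$. There are at most $n-4$ nonzero
imaginary eigenvalues, and zero contributes at most two. The total is at
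most $n-2$, which again contradicts Lemma~\ref{lem:many}.

So $n=2J+3$ is odd. Now the same count is compatible with
Lemma~\ref{lem:many} only if there are exactly $J$ nonzero pairs. Call them
$\pm\sigma(m_j)$, ordered so that the integers $\rho_j:=\rho(m_j)\ge3$
increase. By Lemma~\ref{lem:count}, at most $J-j$ pairs have
$\rho\ge2j+2$. Therefore
\begin{equation}
\rho_j\le2j+1\,,\qquad j=1,\dots,J\,.
\label{eq:rhobound}
\end{equation}
The polynomial $w_2$ has degree at most $2J$ and vanishes at every
$\pm m_j$, so $w_2(m)=w_2(0)\prod_j(1-m^2/m_j^2)$. At $m=0$, the recurrence
(\ref{eq:rec}) reduces to $(\nu+1)w_{\nu-1}=(\nu+3)w_{\nu+1}$. Hence
$4w_2(0)=(n+1)w_{n-1}=2\Lambda$. By (\ref{eq:atone}), $w_2(1)=\Lambda-6$.
Using $m_j^2=(4-\rho_j^2)/3$ and (\ref{eq:rhobound}), we obtain
\begin{equation}
2-\frac{12}{n(n+1)}=\frac{w_2(1)}{w_2(0)}
=\prod_{j=1}^J\left(1+\frac3{\rho_j^2-4}\right)
\ge\prod_{j=1}^J\left(1+\frac3{(2j+1)^2-4}\right).
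\label{eq:sumrule}
\end{equation}
The factors on the right all exceed one, and the first four are $8/5$,
$8/7$, $16/15$, and $80/77$. For $n=7$, (\ref{eq:sumrule}) says that
$25/14\ge64/35$. For $n=9$, it says that $28/15\ge1024/525$. Both are
false. For $n\ge11$ the right-hand side is at least $16384/8085>2$, so
(\ref{eq:sumrule}) fails again. Only $n=3$ and $n=5$ remain, and the first
assertion is proved.

We turn to the stable cases. In each of them we exhibit a $k$-dimensional
subspace $\mathcal N\subset\Pi$ that is negative definite and invariant
under the flow.
\begin{itemize}
\item For $\kappa\le1/2$ we have $L\ge0$, so $k=0$ and $\mathcal N=\{0\}$.
\item For $\kappa=1$ we have $k=1$. The Appendix gives a function $y$ with
$\D y\in\ker L$ and $[y,y]<0$. Its class in $\Pi$ is stationary, and we let
it span $\mathcal N$.
\item For $\kappa=5/2$ we have $k=3$. The Appendix again gives such a
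function $y$. It also verifies (\ref{eq:breather}) and shows that the two
corresponding eigenfunctions $b_\pm$ satisfy $[b_\pm,b_\pm]<0$. The classes
of $y$, $b_+$, and $b_-$ evolve with three distinct real frequencies, so
conservation of the form makes them mutually orthogonal. We let them span
$\mathcal N$.
\end{itemize}
The flow preserves the form, $\mathcal N$, and the orthogonal complement of
$\mathcal N$. It therefore preserves the norm in (P2), which gives the
first bound in (\ref{eq:stable}). If $b_0\in\ker L$, then
\[
\frac d{dt}\int B\,\overline{b_0}\,dx=-[B,b_0']\,.
\]
The right-hand side depends only on the class of $B$ in $\Pi$, so it is
bounded by $K\|B(0)\|_{H^1}$. This gives the second bound in
(\ref{eq:stable}), which in turn excludes eigenvalues off the imaginary
axis. \pfend

\section{Conclusion}
The exact solvability of (\ref{eq:linear}) at $\kappa=1/2$ does not depend
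on the field $A$ being made of solitons, or on its having a scattering
theory. The kernel (\ref{eq:Gamma}) solves the initial value problem on
every admissible background, and it does the same at $\kappa=1$. For a
single soliton, the couplings without exponentially growing waves are
exactly those in (\ref{eq:list}). The isolated value $\kappa=5/2$ is stable
because two of the three negative directions of the energy are taken up by
the embedded eigenvalues $\pm64i\sqrt{15}/9$, and the third by the
generalized kernel. We have not determined whether this stability survives
on multisoliton backgrounds, or whether the waves (\ref{eq:breather})
radiate when solitons collide.

\appendix
\renewcommand{\thesection}{Appendix:}
\section{Some Explicit Computations}
We use the identity $(S^j)''=j^2S^j-j(j+1)S^{j+2}$ and the integrals
$\int S^4\,dx=4/3$, $\int S^6\,dx=16/15$, and $\int S^8\,dx=32/35$. If
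$g_0$ is real and decaying and $Lg_0'=0$, then
\[
L(xg_0')=-2g_0''\,,\qquad\int xg_0'g_0\,dx=-\frac12\int g_0^2\,dx\,.
\]

For $\kappa=1$, let $g_0:=S^2$ and $y:=xg_0'+2S^2$. Then $Lg_0'=0$ and
$Ly=-8g_0$. Hence $\D y\in\ker L$ and $[y,y]=-12\int S^4\,dx=-16$.

For $\kappa=5/2$, let $g_0:=4S^2-3S^4$ and $y:=xg_0'+11S^2-12S^4$. Here
\[
LS^2=-24S^4\,,\qquad LS^4=-12S^4-10S^6\,,\qquad
g_0''=16S^2-72S^4+60S^6\,.
\]
It follows that $Lg_0'=(Lg_0)'+30(S^2)'g_0=0$ and $Ly=-8g_0$. Hence
$\D y\in\ker L$ and
\[
[y,y]=-8\int\left(36S^4-69S^6+\frac{63}2S^8\right)dx=-\frac{128}5\,.
\]

Still with $\kappa=5/2$, let $m^2=-5/3$. By (\ref{eq:param}), $\rho=3$ and
$\sigma=-64m/3$. The operator in (\ref{eq:E}) satisfies
\[
E(S^3)=-S^5(30\tau+6m)\,,\qquad E(S^3\tau)=S^5(10-30m\tau)\,.
\]
For $u:=S^3(\tau-m)$ we get $Eu=(10+6m^2)S^5=0$. So $g:=e^{mx}u$ satisfies
$Lg'=\sigma g$, and $b:=g'$ satisfies $\D b=\sigma b$. This verifies
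(\ref{eq:breather}). Finally, since $\overline m=-m$,
\[
[b,b]=\sigma\int g\,\overline{g'}\,dx
=\sigma\int\left(u\,\overline{u'}-m|u|^2\right)dx
=-\sigma m\int S^6\left(7\tau^2+\frac53\right)dx\,.
\]
This is negative, because $-\sigma m=64m^2/3=-320/9$.

\end{document}
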